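\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem*{notn}{Notation}
\newtheorem*{defn}{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\Bild}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\newcommand{\stmod}[1]{\operatorname{stmod}(#1)}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\SD}{\mathit{SD}}
\newcommand{\Mod}{\mathit{Mod}}

\begin{document}

\title[Ghost numbers of quaternion and related groups]{The ghost numbers of the quaternion, semidihedral, modular and extraspecial $2$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
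We show that in characteristic two the generalized quaternion and semidihedral groups of order $2^n$ have ghost number $2^{n-2}+1$, and that the modular group of order $2^n$ has ghost number $2^{n-1}-2$. This completes the calculation for $2$-groups with a cyclic maximal subgroup. We also show that extraspecial and almost extraspecial groups of order $2^n$ have ghost number~$n$.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Freyd's generating hypothesis~\cite{Freyd} has an analogue for a finite $p$-group $G$ and a field $K$ of characteristic~$p$, in which Tate cohomology takes the place of stable homotopy. A map in the stable category $\stmod{KG}$ of finitely generated modules is a \emph{ghost} if the functor $\hat{H}^*(G,-)$ sends it to zero. The \emph{ghost number} of $KG$, introduced by Chebolu, Christensen and Min\'a\v{c}~\cite{CCM}, is the least $m$ such that every composite of $m$ ghosts is stably trivial. They showed that it is smaller than the nilpotency index $t(G)$ of the Jacobson radical of~$KG$.

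A noncyclic group of order $2^n$ with a cyclic maximal subgroup is one of the following \cite[23.4]{Aschbacher}: $C_2\times C_{2^{n-1}}$; the dihedral group $D_{2^n}$ or the quaternion group $Q_{2^n}$, for $n\geq 3$; the semidihedral group $\SD_{2^n}$ or the modular group $\Mod_{2^n}$, for $n\geq 4$. The ghost number is $2^{n-1}$ for $C_{2^n}$ and for $C_2\times C_{2^{n-1}}$, by~\cite{CCM}. Christensen and Wang~\cite{CW} used the classification of the indecomposable modules to show that it is $2^{n-2}+1$ for $D_{2^n}$. Altunbulak Aksu and Green~\cite{AG:Q8} used Kronecker's classification of linear relations to show that it is three for~$Q_8$. For the remaining groups, the results of \cite{CCM,CW} place it between $2^{n-2}+1$ and $2^{n-1}$, and it is left open in~\cite{AG:bounds} whether the upper bound is attained. We determine the exact value in all cases.

\begin{theorem}
\label{thm:main}
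Let $K$ be a field of characteristic two.
\begin{enumerate}
\item If $G$ is $Q_{2^n}$, $\SD_{2^n}$ or $D_{2^n}$, then $KG$ has ghost number $2^{n-2}+1$.
\item If $G$ is $\Mod_{2^n}$, with $n\geq 4$, then $KG$ has ghost number $2^{n-1}-2$.
\end{enumerate}
\end{theorem}

\noindent
By \cite[Theorem~1.1 and Proposition~1.2]{AG:bounds}, the cyclic group has the largest ghost number among the $p$-groups of a given order, and the only other groups which could attain this maximum are $C_2\times C_{2^{n-1}}$, $Q_{2^n}$, $\SD_{2^n}$ and $\Mod_{2^n}$. Theorem~\ref{thm:main} excludes the last three.

\begin{corollary}
A noncyclic group of order $p^n$ has the same ghost number as $C_{p^n}$ if and only if $p=2$ and the group is $C_2\times C_{2^{n-1}}$. \qed
\end{corollary}

\noindent
The group $Q_8$ is also extraspecial. For extraspecial groups of order $2^n$, the bounds of \cite{CCM,CW} leave the two possibilities $n$ and $n+1$. The same holds for almost extraspecial groups, meaning central products of an extraspecial group with~$C_4$. The case $c=1$ of our second theorem shows that the answer is always~$n$.

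\begin{theorem}
\label{thm:extra}
Let $K$ be a field of characteristic two, and $G$ a group of order $2^n$ whose Frattini subgroup $\Phi(G)$ is central and elementary abelian of order $2^c$. Suppose that $G/N$ is extraspecial or almost extraspecial for some $N\leq\Phi(G)$. Then $KG$ has ghost number $n+c-1$.
\end{theorem}

\noindent
The proofs need no classification of modules. In Section~\ref{sect:trace} we use Tate duality to detect a nontrivial composite of ghosts by the trace of a square-zero matrix over $KG$, and we show that this matrix has lifts whose square is very small. The task is then to find a larger algebra in which a small square forces the trace to vanish. For Theorem~\ref{thm:extra} this is a Clifford algebra (Section~\ref{sect:Clifford}). For the quaternion and semidihedral groups it is an algebra of $2\times2$ matrices over a polynomial ring (Section~\ref{sect:maxclass}). For the modular groups it is a skew polynomial ring, and here a new lower bound is needed too (Section~\ref{sect:modular}).

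\section{Ghost maps and traces}
\label{sect:trace}

\begin{notn}
Throughout, $K$ is a field of characteristic two, $G$ is a finite $2$-group, $R=KG$ and $J=J(R)$. We write $\gr R=\bigoplus_k J^k/J^{k+1}$. Modules are finitely generated right modules, so a map of free modules is left multiplication by a matrix over~$R$. The sum of the diagonal entries of a square matrix $A$ is $\tr A$, and $\lambda\colon R\to K$ is the coefficient of the identity element of~$G$. Thus $\lambda(\tr AB)=\lambda(\tr BA)$. Congruences between matrices are meant entry by entry.
\end{notn}

\noindent
Except for the modular groups, our lower bounds come from the following result of Christensen and Wang~\cite{CW}, in the form stated in \cite[Theorem~3.1]{AG:bounds}.

\begin{theorem}[Christensen--Wang]
\label{thm:CW}
If $Z$ is a central subgroup of $G$ of order two, then the ghost number of $KG$ is at least $t(G/Z)$. \qed
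\end{theorem}

\noindent
Call a complex $(P,d)$ of finitely generated free modules \emph{minimal} if each differential $d_i\colon P_i\to P_{i-1}$ has entries in~$J$. Every projective-free module $M$ has a minimal complete resolution, that is an exact minimal complex $P$ with $M=\Bild(d_0)$. Maps in $\stmod{R}$ correspond to homotopy classes of chain maps between complete resolutions \cite[Theorem~4.4.1]{Buchweitz}.

\begin{lemma}
\label{lem:ghost}
A chain map between minimal complete resolutions represents a ghost if and only if all its components have entries in~$J$.
\end{lemma}

\begin{proof}
There are natural isomorphisms $\hat H^{-i-1}(G,M)\cong\hat H_i(G,M)\cong H_i(P\otimes_RK)$, and by minimality the last space is $P_i/P_iJ$.
\end{proof}

\begin{defn}
An \emph{$m$-cycle} is a sequence
\[
P=P^0\xrightarrow{g_1}P^1\xrightarrow{g_2}\cdots\xrightarrow{g_m}P^m
\]
of minimal complexes and chain maps with entries in $J$, where $P^m$ is the shift of $P$ given by $P^m_i=P_{i+1}$. We write $d$ for all the differentials, and set $g=g_m\cdots g_1$. The \emph{matrix} of the $m$-cycle is
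\[
e=dg\colon P_0\to P_1\to P_0\,.
\]
\end{defn}

\noindent
Christensen and Wang~\cite[Section~3]{CW} observed that a longest nontrivial composite of ghosts starting at $M$ may be taken to end at $\Omega M$. The next proposition combines this with the standard description of Tate duality by traces, for which see e.g.~\cite{Linckelmann}.

\begin{proposition}
\label{prop:trace}
Let $m\geq1$. If $\lambda(\tr e)=0$ for the matrix $e$ of every $m$-cycle, then the ghost number of $R$ is at most~$m$.
\end{proposition}

\begin{proof}
Suppose that $f=f_m\cdots f_1\colon M\to N$ is a stably nontrivial composite of ghosts between projective-free modules. Let $P$ be a minimal complete resolution of $M$, and $\pi\colon P_0\to M$ the surjection induced by~$d_0$.

For a free module $P'$ of finite rank, the pairing $(h,u)\mapsto\lambda(\tr hu)$ identifies $\Hom_R(N,P')$ with the dual of $\Hom_R(P',N)$. Indeed, for $P'=R$ this is the usual isomorphism $\Hom_R(N,R)\cong N^*$, $h\mapsto\lambda h$. Since $f$ does not extend to $P_{-1}$, the map $f\pi$ lies outside the subspace $\Hom_R(P_{-1},N)\,d_0$ of $\Hom_R(P_0,N)$. So there is a map $h\colon N\to P_0$ with $\lambda(\tr hf\pi)\neq0$ and
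\[
\lambda(\tr d_0hu)=\lambda(\tr hud_0)=0\qquad\text{for all $u\colon P_{-1}\to N$.}
\]
Hence $d_0h=0$, and $h$ takes values in $\Omega M=\Bild(d_1)$. The shift of $P$ is a minimal complete resolution of $\Omega M$. Lift the ghosts $f_1,\ldots,f_{m-1},hf_m$ to chain maps. By Lemma~\ref{lem:ghost} these form an $m$-cycle, and its matrix is $hf\pi$. This contradicts the hypothesis.
\end{proof}

\noindent
The matrix of an $m$-cycle satisfies $e^2=gddg=0$. We shall exploit this by means of the identity $\tr(A^2)=(\tr A)^2$, valid over commutative rings of characteristic two. The use of $p$th powers together with trace forms is familiar from the work of Brauer and K\"ulshammer, see~\cite{Kuelshammer}. Here it has to be applied in an algebra which is larger than~$R$.

\begin{lemma}
\label{lem:lift}
Let $F\to R$ be a surjection of $K$-algebras with kernel $I$, and let $\m$ be an ideal of $F$ with image~$J$. Set
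\[
I_k=\sum_{i+j=k}\m^iI\m^j\,.
\]
Then the matrix $e$ of any $m$-cycle lifts to a matrix $\tilde e$ with entries in $\m^{m+1}$ such that $\tilde e^2$ has entries in~$I_{2m}$.
\end{lemma}

\begin{proof}
Lift all the differentials and the components of all the $g_r$ to matrices over~$\m$, using the same lifts for the differentials of $P^0$ and~$P^m$. Set $\tilde g=\tilde g_m\cdots\tilde g_1$ and $\tilde e=\tilde d\tilde g$. Modulo $I$ we have $\tilde d^2\equiv0$ and $\tilde d\tilde g_r\equiv\tilde g_r\tilde d$. Moving $\tilde d$ past one factor at a time gives $\tilde d\tilde g\equiv\tilde g\tilde d$ modulo $I_{m-1}$. Therefore
\[
\tilde e^2=\tilde d\tilde g\,\tilde d\tilde g\equiv\tilde g\,\tilde d^2\,\tilde g\equiv0\pmod{I_{2m}}\,.\qedhere
\]
\end{proof}

\section{Clifford algebras and extraspecial groups}
\label{sect:Clifford}

\noindent
In this section $G$ has order $2^n$, and $\Phi(G)$ is central and elementary abelian with basis $b_1,\ldots,b_c$. Let $a_1,\ldots,a_r$ be a minimal generating set of $G$, so that $r=n-c$. Let $K[T]=K[T_1,\ldots,T_c]$ be a polynomial ring, and $\ell$ the homomorphism from $\Phi(G)$ to its additive group with $\ell(b_k)=T_k$. On the free $K[T]$-module with basis $X_1,\ldots,X_r$ consider the quadratic form
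\[
\kappa\Bigl(\sum_i\xi_iX_i\Bigr)=\sum_i\xi_i^2\,\ell(a_i^2)+\sum_{i<j}\xi_i\xi_j\,\ell([a_i,a_j])\,.
\]
Its Clifford algebra $C$ is the $K[T]$-algebra generated by the $X_i$ subject to
\begin{xalignat*}{2}
X_i^2&=\ell(a_i^2) & X_iX_j+X_jX_i&=\ell([a_i,a_j])\,.
\end{xalignat*}
It is free over $K[T]$ on the monomials $X_{i_1}\cdots X_{i_k}$ with $i_1<\cdots<i_k$; see \cite[Chapter~IV]{Knus} for this and for the facts about quadratic forms used below. We grade $C$ by $\deg X_i=1$ and $\deg T_k=2$.

\begin{lemma}
\label{lem:gr}
Sending $X_i$ to the class of $1+a_i$ and $T_k$ to the class of $1+b_k$ induces an isomorphism $C/(T_1^2,\ldots,T_c^2)\cong\gr R$. In particular $t(G)=r+2c+1$.
\end{lemma}

\begin{proof}
The map $b\mapsto1+b$ induces a homomorphism $\Phi(G)\to J^2/J^3$. Moreover $(1+a_i)^2=1+a_i^2$ and $a_ia_j+a_ja_i\equiv1+[a_i,a_j]$ modulo $J^3$, while $1+b_k$ is central with square zero. So the map is well defined. It is surjective since the $1+a_i$ span $J/J^2$, and both algebras have dimension $2^{r+c}$.
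\end{proof}

\begin{lemma}
\label{lem:Clifford}
Suppose that $G/N$ is extraspecial or almost extraspecial for some $N\leq\Phi(G)$. Let $A$ be a square matrix over $C$ with $A^2=0$, whose entries are homogeneous of degree congruent to $r$ modulo two. Then the coefficient in $K[T]$ of $X_1\cdots X_r$ in $\tr A$ is zero.
\end{lemma}

\begin{proof}
The map $\Phi(G)\to\Phi(G)/N\cong\mathbb F_2$ specializes $\kappa$ to the quadratic form given by squaring in $G/N$. This form has nonzero discriminant in the extraspecial case, where $r=2s$ is even. It has nonzero half-discriminant in the almost extraspecial case, where $r=2s+1$ is odd. These invariants are polynomials in the coefficients of the form, so the same is true of~$\kappa$. Hence over the algebraic closure $L$ of $K(T_1,\ldots,T_c)$, the form $\kappa$ is an orthogonal sum of $s$ hyperbolic planes $\langle u_i,v_i\rangle$ and, if $r$ is odd, a line $\langle\zeta\rangle$ with $\kappa(\zeta)=1$.

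As the characteristic is two, orthogonal vectors commute in $C_L=L\otimes_{K[T]}C$. So there is a representation $\pi$ of $C_L$ on $(L^2)^{\otimes s}$ in which $\zeta$ acts as the identity, and $u_i,v_i$ act on the $i$th factor as
\[
\begin{pmatrix}0&1\\0&0\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Let $\chi$ be the character of~$\pi$. On the $i$th factor, $1$, $u_i$ and $v_i$ have trace zero and $u_iv_i$ has trace one. So $\chi$ vanishes on all products of fewer than $2s$ vectors, but not on the product $u_1v_1\cdots u_sv_s$ or $u_1v_1\cdots u_sv_s\zeta$ of all $r$ basis vectors.

The part of $C_L$ having the same parity as $r$ is spanned by $X_1\cdots X_r$ together with monomials of length at most $r-2$. Since $\chi$ is nonzero on this part and vanishes on the shorter monomials, $\chi(X_1\cdots X_r)\neq0$. If $\tau$ is the coefficient in question, then $\tau\,\chi(X_1\cdots X_r)=\chi(\tr A)$. This is the trace of the square-zero matrix $\pi(A)$ over $L$, and so $\tau=0$.
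\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extra}]
Set $m=n+c-1=r+2c-1$. If $Z\leq\Phi(G)$ has order two, then $t(G/Z)=m$ by Lemma~\ref{lem:gr} applied to $G/Z$. So the ghost number is at least $m$ by Theorem~\ref{thm:CW}.

Let $e$ be the matrix of an $m$-cycle. We apply Lemma~\ref{lem:lift} to the free algebra $F=K\langle X_1,\ldots,X_r\rangle$, with $\m=(X_1,\ldots,X_r)$ and $X_i\mapsto1+a_i$. Let $\rho\colon F\to C$ be the evident map of graded algebras. We have $I\subseteq\m^2$, and the quadratic part of an element of $I$ is a relation in $\gr R$. By Lemma~\ref{lem:gr}, it is then a relation in~$C$. Thus $\rho(I)$ lies in degrees at least $3$, and $\rho(I_{2m})$ in degrees at least $2m+3$. Hence the part $A$ of $\rho(\tilde e)$ in degree $m+1$ satisfies $A^2=0$.

Since $J^{m+2}=0$, we may regard $\tr e\in J^{m+1}$ as the image of $\tr A$ in $\gr R$. Now $\tr A$ has degree $r+2c$, and by Lemma~\ref{lem:Clifford} it does not involve $X_1\cdots X_r$. So each of its terms has degree greater than $c$ in the variables $T_k$, and is divisible by some~$T_k^2$. Therefore $\tr e=0$, and Proposition~\ref{prop:trace} applies.
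\end{proof}

\section{The quaternion and semidihedral groups}
\label{sect:maxclass}

\begin{notn}
For the rest of the paper $G$ is nonabelian of order $2^n=4q$, with an element $a$ of order~$2q$. We fix $b\in G\setminus\langle a\rangle$, and write $\sigma$ for the automorphism $u\mapsto bub^{-1}$ of $K\langle a\rangle$.
\end{notn}

\noindent
The first lemma is a well-known case of Jennings' Theorem.

\begin{lemma}
\label{lem:Jennings}
The elements $(1+a)^i(1+b)^j$ with $0\leq i<2q$, $0\leq j\leq1$ and $i+j\geq k$ form a basis of~$J^k$. So $t(G)=2q+1$, and $J^k/J^{k+1}$ has dimension two for $1\leq k\leq2q-1$.
\end{lemma}

\begin{proof}
Set $\xi=1+a$ and $\eta=1+b$. The listed elements are linearly independent, and their span $V_k$ satisfies $V_k\subseteq J^k$ and $V_1=J$. Since $b^2$ and $[a,b]$ lie in $\langle a^2\rangle$, we have $\eta^2\in\xi^2K\langle a\rangle$ and $\xi^i+\sigma(\xi^i)\in\xi^{i+1}K\langle a\rangle$. From $\eta\xi^i=\sigma(\xi^i)\eta+\xi^i+\sigma(\xi^i)$ we obtain $\xi V_k+\eta V_k\subseteq V_{k+1}$, and so $J^k\subseteq V_k$.
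\end{proof}

\noindent
Next we need a weak form of the presentations of $KQ_{2^n}$ and $K\SD_{2^n}$ which go back to Dade~\cite{Dade} and to Bondarenko and Drozd~\cite{BD}. We include a proof that works over every field of characteristic two.

\begin{lemma}
\label{lem:generators}
Let $G$ be quaternion, semidihedral or dihedral, with $q\geq4$. Then there are $x,y\in J$ which span $J/J^2$ and satisfy $x^2,y^2\in J^{2q-1}$.
\end{lemma}

\begin{proof}
The elements $1+b$ and $1+ab$ span $J/J^2$. So it suffices to find, for each $h\in G\setminus\langle a\rangle$, an element $x\equiv1+h$ modulo $J^2$ with $x^2\in J^{2q-1}$. If $h^2=1$ take $x=1+h$. Otherwise $h^2=a^q$.

The element $z=a+\sigma(a)$ is central, and $ha+ah=zh$. As $\sigma(a)$ is $a^{-1}$ or $a^{q-1}$, we have $z\equiv1+a^2$ modulo $J^3$; and if $k\geq2$ is a power of two then $z^k=a^k+a^{-k}$, that is $a^{2k}=1+z^ka^k$. Define $\theta_2=1$ and $\theta_{2k}=1+z^{k/2}\theta_k$. These are central elements of $1+J^2$, and by induction
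\[
a^k=\theta_k^2+z^{k-2}(1+a^2)\,.
\]
Now set $x=h+\theta_q+z^{q-2}(1+a)$. Then
\[
x^2=z^{q-2}(1+a^2+zh)+z^{2q-4}(1+a)^2\in J^{2q-4}J^3+J^{4q-6}= J^{2q-1}\,.\qedhere
\]
\end{proof}

\begin{proposition}
\label{prop:maxclass}
Let $G$ be quaternion, semidihedral or dihedral, with $q\geq4$. Then $R$ has ghost number $q+1$.
\end{proposition}

\begin{proof}
The group $G/\langle a^q\rangle$ is dihedral of order $2q$. So Theorem~\ref{thm:CW} and Lemma~\ref{lem:Jennings} show that the ghost number is at least $q+1$.

Let $e$ be the matrix of an $m$-cycle with $m=q+1$. We apply Lemma~\ref{lem:lift} to the free algebra $F=K\langle X,Y\rangle$ and $\m=(X,Y)$, sending $X,Y$ to the elements $x,y$ of Lemma~\ref{lem:generators}. Define $\rho\colon F\to M_2(K[s])$ by
\begin{xalignat*}{2}
\rho(X)&=\begin{pmatrix}0&s\\0&0\end{pmatrix} & \rho(Y)&=\begin{pmatrix}0&0\\s&0\end{pmatrix}.
\end{xalignat*}
As $x^2,y^2\in J^3$, the space $J^k/J^{k+1}$ is spanned by the alternating words $xyx\cdots$ and $yxy\cdots$ of length~$k$. By Lemma~\ref{lem:Jennings}, the alternating words of length at most $2q-2$ therefore form a basis of $R/J^{2q-1}$. So the surjection $F/\bigl((X^2,Y^2)+\m^{2q-1}\bigr)\to R/J^{2q-1}$ is an isomorphism. It follows that $I\subseteq(X^2,Y^2)+\m^{2q-1}$, and so $\rho(I)\subseteq s^{2q-1}M_2(K[s])$.

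Regard $\rho(\tilde e)$ as a matrix over $K[s]$. By Lemma~\ref{lem:lift}, its square is divisible by $s^{2m+2q-1}=s^{4q+1}$. Since $(\tr\rho(\tilde e))^2=\tr(\rho(\tilde e)^2)$, we conclude that
\begin{equation}
\label{eq:divisible}
\tr\rho(\tilde e)\equiv0\pmod{s^{2q+1}}\,.
\end{equation}
Write $\tr\tilde e\in\m^{q+2}$ as a linear combination of words, and let $\alpha_j$ be the sum of the coefficients of $(XY)^j$ and $(YX)^j$. Every other word which occurs has length at least four, and has a cyclic permutation beginning with $X^2$ or~$Y^2$. This permuted word is killed by $\rho$, and its image in $R$ lies in $J^{2q-1}J^2=0$. Hence
\begin{xalignat*}{2}
\tr\rho(\tilde e)&=\sum_{j\geq1}\alpha_js^{2j} & \lambda(\tr e)&=\sum_{j\geq1}\alpha_j\,\lambda\bigl((xy)^j\bigr)\,.
\end{xalignat*}
By~\eqref{eq:divisible} we have $\alpha_j=0$ for $j\leq q$, whereas $(xy)^j=0$ for $j>q$. So $\lambda(\tr e)=0$, and Proposition~\ref{prop:trace} applies.
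\end{proof}

\section{The modular groups}
\label{sect:modular}

\noindent
Now let $q\geq4$ and $G=\langle a,b\mid a^{2q}=b^2=1,\ bab=a^{q+1}\rangle$. From here on we write $x=1+a$ and $y=1+b$. Then
\begin{xalignat*}{3}
x^{2q}&=0 & y^2&=0 & yx&=xy+x^qab\,,
\end{xalignat*}
and $\gr R$ is the commutative algebra $K[x,y]/(x^{2q},y^2)$. We begin by constructing a long composite of ghosts.

\begin{proposition}
\label{prop:modlower}
The ghost number of $R$ is at least $2q-2$.
\end{proposition}

\begin{proof}
The element $\gamma=x^q=1+a^q$ is central with square zero, and $R/\gamma R$ is commutative. So every element of $\gamma R$ is central. For $\beta\in R$ set $d(\beta)=xy+\gamma\beta$. Using $(xy)^2=\gamma axy$ we find that
\begin{xalignat}{2}
\label{eq:dbeta}
d(\beta)\,d(\beta')&=\gamma xy\,(a+\beta+\beta') & d(\beta)\,x&=x\,d(\beta+ab)\,.
\end{xalignat}
By the first equation there is a minimal complex $P(\beta)$ with $R$ in each degree, whose differential $d_i$ is $d(\beta)$ for even $i$ and $d(\beta+a)$ for odd~$i$. By the second, left multiplication by $x$ in each degree is a chain map $P(\beta)\to P(\beta+ab)$.

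Suppose first that $K\neq\mathbb F_2$, and choose $\beta$ with augmentation outside~$\mathbb F_2$. This property is preserved on adding $a$ or $ab$, and it implies that $\beta$ and $\beta+ab$ are units. The right ideal $d(\beta)R$ contains
\begin{xalignat*}{2}
d(\beta)\,y&=\gamma y\beta & d(\beta)\,x^{q-1}&=\gamma y+x^{2q-1}(\beta+ab)\,,
\end{xalignat*}
and therefore contains $x^{2q-1}$. It also contains the elements $d(\beta)x^i$ for $0\leq i\leq2q-2$, whose leading terms in $\gr R$ are the $x^{i+1}y$. So $\dim d(\beta)R\geq2q=\frac12\dim R$, and the same holds for $d(\beta+a)$. Hence $P(\beta)$ is exact, and so is $P(\beta+ab)$. By Lemma~\ref{lem:ghost}, the chain map
\[
x^{2q-3}\colon P(\beta)\to P(\beta+ab)
\]
represents a composite of $2q-3$ ghosts.

Suppose that it is null-homotopic. Since $ab+a=ay$, in degree zero we have $x^{2q-3}=d(\beta+ay)\,h+h'\,d(\beta)$ for some $h,h'\in R$. Multiplying on the right by $d(\beta+a)$ gives
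\[
x^{2q-2}y=d(\beta+ay)\,h\,d(\beta+a)\,.
\]
Now $\lambda$ takes the value one on the left hand side, which is $(1+a)^{2q-2}(1+b)$. It vanishes on the right hand side, because $d(\beta+a)\,d(\beta+ay)=\gamma xyay=0$ by~\eqref{eq:dbeta}. This is a contradiction.

If $K=\mathbb F_2$, carry out the construction over $\mathbb F_4$ and restrict scalars. The complexes remain exact and minimal, and the chain maps still have entries in the radical. If $h$ were an $\mathbb F_2G$-linear null-homotopy of the composite, then $\sum_{\omega\in\mathbb F_4^\times}\omega h\omega^{-1}$ would be an $\mathbb F_4G$-linear one. So the composite remains nontrivial.
\end{proof}

\noindent
For the upper bound we use the skew polynomial ring
\[
F=K\langle a,b\rangle/(ba-a^{q+1}b)\,,
\]
keeping the names $a,b,x,y$ for elements of~$F$. Let $\sigma$ now denote the endomorphism $a\mapsto a^{q+1}$ of the polynomial ring $K[a]=K[x]$, and set $\delta(u)=u+\sigma(u)$. For $u\in K[x]$ we have
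\begin{xalignat}{2}
\label{eq:commute}
yu&=\sigma(u)y+\delta(u) & y^2u&=\sigma^2(u)y^2+u+\sigma^2(u)\,.
\end{xalignat}
Here $\sigma(x)=x+ax^q$, and $\sigma^2(a)=a(1+x^{2q})^{1+q/2}$ with $1+q/2$ odd. Therefore
\begin{align}
\label{eq:delta}
\delta(x^i)&\equiv i\,a\,x^{i+q-1}\pmod{x^{i+2q-2}}\\
\label{eq:sigma2}
x^i+\sigma^2(x^i)&\equiv i\,x^{i+2q-1}\pmod{x^{i+2q}}\,.
\end{align}
The monomials $x^iy^j$ form a basis of $F$. Set $\m=(x,y)$. By \eqref{eq:commute} and~\eqref{eq:delta}, the ideal $\m^k$ is spanned by the monomials with $i+j\geq k$. The kernel $I$ of $F\to R$ is spanned by those with $i\geq2q$ or $j\geq2$. So if we write $L_k$ for the left ideal $Fy^2+\m^k$, then $I\subseteq L_{2q}$. Moreover $y^2\m^j\subseteq L_{j+2q-1}$ by \eqref{eq:commute} and~\eqref{eq:sigma2}. In the notation of Lemma~\ref{lem:lift}, this gives
\begin{equation}
\label{eq:Ik}
I_k\subseteq L_{k+2q-1}\,.
\end{equation}
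The following lemma reflects the well-known cubic relation between the degree one classes in the cohomology of~$G$.

\begin{lemma}
\label{lem:cubic}
Let $(P,d)$ be a minimal complex, and write $d\equiv xD+yD'$ modulo $J^2$, where $D,D'$ are $K$-linear operators of degree $-1$ on $P/PJ$. Then $D^2=0$, $DD'=D'D$ and $(D')^2D=0$.
\end{lemma}

\begin{proof}
The first two equations express that $d^2\equiv0$ modulo~$J^3$. Lift $d$ to $\tilde d$ with entries in~$\m$. As $\tilde d^2$ has entries in $I$, we have $\tilde d^2\equiv Ay^2$ modulo $\m^{2q}$ for some matrices $A$ over~$F$. Comparing quadratic terms shows that $A\equiv(D')^2$ modulo~$\m$. Working modulo $L_{2q+1}$, and using \eqref{eq:commute} and~\eqref{eq:sigma2}, we get
\[
0\equiv\tilde d\cdot\tilde d^2=\tilde d^2\cdot\tilde d\equiv Ay^2\tilde d\equiv x^{2q}(D')^2D\,.
\]
Since $x^{2q}\notin L_{2q+1}$, the result follows.
\end{proof}

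\begin{proposition}
\label{prop:modupper}
The ghost number of $R$ is at most $2q-2$.
\end{proposition}

\begin{proof}
Let $e$ be the matrix of an $m$-cycle with $m=2q-2$. Its entries lie in $J^{2q-1}$, and so
\[
e=x^{m+1}E_1+x^my\,E_2+x^{m+1}y\,E_3
\]
for matrices $E_1,E_2,E_3$ over~$K$. By Proposition~\ref{prop:trace} it is enough to show that all three have trace zero.
\medskip

\noindent
\emph{Step 1: $\tr E_1=\tr E_3=0$.}
Take $\tilde e$ as in Lemma~\ref{lem:lift}. Modulo $\m^{m-1}y^2\subseteq I_{m-1}$ we have $\tilde e\equiv U+Wy$, for matrices
\begin{xalignat*}{2}
U&=x^{m+1}E_1+\cdots & W&=x^mE_2+x^{m+1}E_3+\cdots
\end{xalignat*}
over $K[x]$, where the dots stand for higher powers of~$x$. So $(U+Wy)^2$ has entries in $I_{2m}$, and hence in $L_{2m+2q-1}$ by~\eqref{eq:Ik}. Expand this square using~\eqref{eq:commute} and read off the coefficients of $1$ and~$y$. As $2q-2\geq q+2$, we obtain
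\begin{align}
\label{eq:one}
U^2+W\delta(U)&\equiv0\pmod{x^{2m+q+2}}\\
\label{eq:two}
UW+WU+W\delta(U)+W\delta(W)&\equiv0\pmod{x^{2m+q+2}}\,.
\end{align}
Since $m$ is even, \eqref{eq:delta} gives $\delta(U)\equiv ax^{m+q}E_1$ and $\delta(W)\equiv ax^{m+q}E_3$ modulo $x^{m+q+2}$. Thus modulo $x^{2m+q+2}$ we have
\begin{align*}
W\delta(U)&\equiv(1+x)\,x^{2m+q}\,(E_2E_1+xE_3E_1)\\
W\delta(W)&\equiv(1+x)\,x^{2m+q}\,(E_2E_3+xE_3^2)\,.
\end{align*}
The coefficient of $x^{2m+2}$ in~\eqref{eq:one} shows that $E_1^2=0$, and that of $x^{2m+1}$ in~\eqref{eq:two} shows that $E_1E_2=E_2E_1$. So $E_1$ and $E_2E_1$ are nilpotent, and $\tr E_1=\tr(E_2E_1)=0$.

Next take the trace of~\eqref{eq:one}. As $\tr(U^2)=(\tr U)^2$ involves only even powers of $x$, the coefficient of $x^{2m+q+1}$ gives $\tr(E_3E_1)=\tr(E_2E_1)=0$. Finally take the trace of~\eqref{eq:two}. The first two terms cancel, and dividing by $(1+x)x^{2m+q}$ shows that $\tr(E_3^2)=\tr(E_3E_1)=0$. Hence $\tr E_3=0$.
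\medskip

\noindent
\emph{Step 2: $\tr E_2=0$.}
For each complex $P^r$ in the $m$-cycle, take $D,D'$ as in Lemma~\ref{lem:cubic}, and let $H^r$ be the homology of $P^r/P^rJ$ with respect to~$D$. Write $g_r\equiv xS_r+yS_r'$ modulo~$J^2$. The equation $dg_r=g_rd$ gives
\begin{xalignat*}{2}
DS_r&=S_rD & D'S_r+S_rD'&=DS_r'+S_r'D\,.
\end{xalignat*}
So $S_r$ induces a map $H^{r-1}\to H^r$ which commutes with~$D'$. The mapping cone of $g_1$ is again a minimal complex; let $\hat D,\hat D'$ be its operators. If $v\in P^0/P^0J$ and $Dv=0$, then Lemma~\ref{lem:cubic} shows that
\[
0=(\hat D')^2\hat D(v,0)=(\hat D')^2(0,S_1v)=(0,(D')^2S_1v)\,.
\]
Setting $S=S_m\cdots S_1$, we deduce that $(D')^2S$ is zero on homology. As $D'$ and $S$ commute on homology, $D'S$ induces an endomorphism of $H^0$ with square zero.

We have $g\equiv x^mS+x^{m-1}yS'$ modulo $J^{m+1}$ for some operator~$S'$. Comparing the coefficients of $x^my$ in $dg=gd$ yields
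\[
E_2=D'S+DS'=SD'+S'D
\]
on $V_0$, where $V_i=P_i/P_iJ$. Let $B_i\subseteq Z_i\subseteq V_i$ be the image and kernel of~$D$. The operators $D'$ and $S$ commute with $D$, so they preserve boundaries and cycles. The endomorphism $D'S$ has trace zero on $Z_0/B_0$, and $D$ identifies $V_0/Z_0$ with~$B_{-1}$. Therefore
\[
\tr(D'S|_{V_0})=\tr(D'S|_{B_0})+\tr(D'S|_{B_{-1}})=\tr(D'S|_{B_0})+\tr(SD'|_{B_0})\,,
\]
where the last step uses the maps $S\colon B_{-1}\to B_0$ and $D'\colon B_0\to B_{-1}$. On the other hand $DS'$ maps $V_0$ into $B_0$, and on $B_0$ it agrees with $D'S+SD'$. So $DS'$ and $D'S$ have the same trace on $V_0$, and $\tr E_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The groups $Q_8$ and $D_8$ are extraspecial, so they have ghost number three by Theorem~\ref{thm:extra}. If $n\geq4$ then $q=2^{n-2}\geq4$. Part~(1) is then Proposition~\ref{prop:maxclass}, and part~(2) follows from Propositions \ref{prop:modlower} and~\ref{prop:modupper}.
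\end{proof}

\end{document}
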